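\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\p}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{The critical constant for frogs in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the frog model on $\Z^d$, $d\ge3$, with a density of sleeping frogs that vanishes at infinity. Popov showed in 2001 that for the density $\alpha|x|^{-2}$ there is a critical value of $\alpha$ above which the origin is visited infinitely often. We prove that this value is $(d-2)^2/(8d\gamma)$, where $\gamma$ is the escape probability of simple random walk, and that the critical model is transient. In the whole transient phase we find the almost sure asymptotics of the number of frogs in a large ball that ever wake up. For general densities of order $|x|^{-2}$ we give criteria in terms of Hardy's inequality. For radial densities above the critical one, recurrence is equivalent to the oscillation of a second order differential equation.
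\end{abstract}

\section{Introduction and results}

The \emph{frog model} is a much studied system of interacting random walks with a short informal description. Frogs sleep on the sites of a graph, and one frog is awake. Awake frogs perform independent random walks and wake all the frogs they find. A basic question is whether the starting point is visited infinitely often. Telcs and Wormald~\cite{TW} proved that this is so on $\Z^d$ with one frog per site, whatever the dimension. Transience becomes possible if the walks have a drift \cite{GS,DGHPW} or move on a tree~\cite{HJJ}. See \cite{KZ} for zero-one laws, \cite{AMP,RS,FK} for the speed of spread, and \cite{Psurvey} for a survey.

Popov~\cite{P} found another route to transience: keep simple random walk on $\Z^d$, $d\ge3$, and let the density of frogs decay at infinity. He showed that the critical rate of decay is $|x|^{-2}$ and that a phase transition occurs in the constant in front of it. To our knowledge, neither the value of the critical constant nor the behaviour at the critical point has been determined since. In this paper we settle both questions.

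A related model appears in the work of Bartsch, Kochler, Kochler, M\"uller and Popov~\cite{BKKMP} on \emph{cookie branching random walks} on $\Z$, in which the branching rule of a site changes after its first visit. They count first arrivals, which form embedded branching processes whose means are given by first visit quantities of a single walk. They show that large populations reproduce almost as these means prescribe, with finitely many exceptions. Then they weigh the growth of the population against the chance of a return to the origin. A sleeping frog resembles a cookie, and we prove a similar reproduction estimate, with mesoscopic regions of $\Z^d$ in the place of sites. The difficulty here is that the cookies are eaten in no prescribed order, and the visited set has no usable shape. We show that transience itself forces this set to have polynomially small density. The numbers of woken frogs in the different regions then form a positive supersolution of the linear equation for the means, up to a small error. Above the critical constant no such supersolution exists.

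There is also a related model among random graphs. If $i,j\in\N$ are joined independently with probability $c/\max\{i,j\}$, then the threshold for connectedness is $c=1/4$, the constant in Hardy's inequality; see Kalikow and Weiss~\cite{KW}, Shepp~\cite{Sh}, and Durrett and Kesten~\cite{DK}. Our threshold has the same analytic origin. The connections between frogs are, however, directed and dependent, and we do not use these results.

We now describe the model formally. Fix $d\ge3$ and write $|\cdot|$ for the Euclidean norm. The ingredients are:
\begin{itemize}
\item \emph{the environment}: independent $\N_0$-valued random variables $\eta(x)$, $x\in\Z^d\setminus\{0\}$, with finite means $p(x)$; we put $\eta(0):=1$ and $p(0):=0$;
\item \emph{the paths}: for each $(x,i)\in\Z^d\times\N$ a discrete time simple random walk started at $x$, these walks being independent of each other and of $\eta$.
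\end{itemize}
The frogs are the pairs $(x,i)$ with $i\le\eta(x)$. The frog at the origin starts to follow its path at time~$0$. Any other frog starts to follow its path when its site is visited for the first time. We assume throughout that, for some $M<\infty$,
\begin{equation}\label{moment}
\E[\eta(x)^2]\le Mp(x)\qquad\text{for all }x\ne0 .
\end{equation}
This covers Bernoulli variables, as in~\cite{P}, and Poisson variables with bounded means. Let $N(r)$ be the number of frogs with initial position in $\{|x|\le r\}$ that are ever awake.

\begin{defi}
The frog model is \emph{recurrent} if a.s.\ the origin is visited infinitely often, and \emph{transient} if a.s.\ it is visited only finitely often.
\end{defi}

Probabilities refer to the joint law of the environment and the paths, so almost sure statements also hold for almost every fixed environment. Some authors call the model transient as soon as it is not recurrent; our notion is stronger. The following result of Popov~\cite{P} is our point of departure, although the proofs below do not rely on it.

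\begin{prop}\label{popov}
Let the $\eta(x)$ be Bernoulli variables. There is $\alpha_{\rm cr}(d)\in(0,\infty)$ such that the model is
\begin{enumerate}
\item recurrent if $p(x)\ge\alpha|x|^{-2}$ for some $\alpha>\alpha_{\rm cr}(d)$ and all large $|x|$,
\item not recurrent if $p(x)\le\alpha|x|^{-2}$ for some $\alpha<\alpha_{\rm cr}(d)$ and all large $|x|$.
\end{enumerate}
\end{prop}

Let $\gamma$ be the probability that simple random walk on $\Z^d$ never returns to its starting point, and put
\[
\nu:=\frac{d-2}{2},\qquad \alpha_c:=\frac{\nu^2}{2d\gamma}=\frac{(d-2)^2}{8d\gamma}.
\]
For $d=3$ this gives $\alpha_c\approx0.0632$. Our first theorem shows that $\alpha_{\rm cr}(d)=\alpha_c$.

\begin{thm}\label{thm1}
Suppose that $|x|^2p(x)=\alpha+O(|x|^{-\eps})$ for some $\alpha,\eps>0$.
\begin{enumerate}
\item If $\alpha>\alpha_c$, then the model is recurrent and a.s.\ every frog wakes up.
\item If $\alpha\le\alpha_c$, then the model is transient. Moreover, $N(r)/r^{\theta}$ converges a.s., as $r\to\infty$, to a strictly positive and finite random variable, where
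\[
\theta:=\frac{d-2}{2}\Big(1-\sqrt{1-\alpha/\alpha_c}\Big).
\]
\end{enumerate}
\end{thm}

The ball of radius $r$ contains of order $r^{d-2}$ frogs. So the transition is discontinuous: at $\alpha_c$ about the square root of this number wake up, and above $\alpha_c$ all of them do.

The second theorem requires neither symmetry nor smoothness. Its part (b) concerns densities with
\begin{equation}\label{twosided}
0<\liminf_{|x|\to\infty}|x|^2p(x)\le\limsup_{|x|\to\infty}|x|^2p(x)<\infty .
\end{equation}
Let $\En(f):=\frac1{2d}\sum_{\{x,y\}}(f(x)-f(y))^2$, the sum being over the edges of $\Z^d$. We call a function $W$ a \emph{Hardy weight at infinity} if there is $R<\infty$ such that
\begin{equation}\label{hardy}
\sum_{|x|>R}W(x)f(x)^2\le\En(f)\qquad\text{for all finitely supported }f:\Z^d\to\R .
\end{equation}

\begin{thm}\label{thm2}\leavevmode
\begin{enumerate}
\item If $\gamma p$ is a Hardy weight at infinity, then the model is transient.
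\item If \eqref{twosided} holds and there is no $\eps>0$ for which $(1-|x|^{-\eps})\gamma p(x)$ is a Hardy weight at infinity, then the model is recurrent.
\end{enumerate}
\end{thm}

The third theorem gives an exact criterion for radial densities above the critical one. Consider the condition
\begin{equation}\label{radial}
2d\gamma\,|x|^2p(x)=\nu^2+q(\log|x|)+O(|x|^{-\eps})\qquad\text{for some }\eps>0 .
\end{equation}
The equation $y''+qy=0$ is called \emph{oscillatory} if each of its solutions has arbitrarily large zeros.

\begin{thm}\label{thm3}
Suppose that \eqref{radial} holds with a bounded Lipschitz function $q\ge0$.
\begin{enumerate}
\item If $y''+qy=0$ is oscillatory, then the model is recurrent.
\item Otherwise the model is transient.
\end{enumerate}
\end{thm}

For example, the Euler equation $y''+ct^{-2}y=0$ is oscillatory iff $c>1/4$. So if $\beta\ge0$ and
\[
p(x)=\frac{\alpha_c}{|x|^2}+\frac{\beta}{|x|^2\log^2|x|}\qquad\text{for large }|x|,
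\]
then the model is recurrent for $\beta>1/(8d\gamma)$ and transient for $\beta\le1/(8d\gamma)$. Densities that depend on the direction are treated in Section~\ref{s_final}.

\section{Preliminaries}

The letters $c,C$ denote positive deterministic constants which may depend on $d$ and on the law of $\eta$, and may change from line to line. For a function $f$ on $\Z^d$ and a set $A$ we write $f(A):=\sum_{x\in A}f(x)$. We put
\[
V:=\gamma p .
\]
Let $\Pi$ be the transition operator of simple random walk, $L:=I-\Pi$, and $G:=\sum_{n\ge0}\Pi^n$ the Green function. Then $\En(f)=\langle f,Lf\rangle$, and a walk started at $y$ visits $x$ with probability $\gamma G(y,x)$. Hence $G(y,x)V(x)$ is the mean number of frogs that this walk finds at a site $x$ not visited before.

With $s_d$ the area of the unit sphere in $\R^d$, we have (see Theorem~4.3.1 in~\cite{LL})
\begin{equation}\label{green}
G(x,y)=g(x-y)+O(|x-y|^{-d}),\qquad g(\xi):=\frac{2d}{(d-2)s_d}\,|\xi|^{2-d}.
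\end{equation}
In particular $G(x,y)$ is comparable to $(1+|x-y|)^{2-d}$. Comparing a finite set $B$ with a ball around $y$ of about the same cardinality gives
\begin{equation}\label{rearr}
\sum_{x\in B}G(x,y)\le C|B|^{2/d}.
\end{equation}
If the second derivatives of a function $h$ are $K$-Lipschitz in the unit ball around $x$, then by Taylor's formula
\begin{equation}\label{taylor}
2d\,Lh(x)=-\Delta h(x)+O(K).
\end{equation}
We also use the identity
\begin{equation}\label{laplace}
\Delta\big(r^{-\nu}y(\log r)\big)=r^{-\nu-2}\,(y''-\nu^2y)(\log r),\qquad r=|x|.
\end{equation}

The set of frogs that are ever awake does not depend on the timing. It is the smallest set that contains the first frog and all frogs whose sites lie on the path of one of its members. We may therefore explore it one path at a time. Fix an enumeration of $\Z^d\times\N$ and let $D_0:=\{0\}$. At step $n\ge1$ take, among the frogs with site in $D_{n-1}$ that have not been used yet, the first one in the enumeration. Call its site $\xi_n$. Reveal its whole path, let $D_n$ be the union of $D_{n-1}$ and the range of this path, and reveal $\eta$ on $D_n$. If no unused frog is available we stop, and all later terms in sums over $n$ are zero. Every frog that is ever awake is used exactly once, and $D:=\bigcup_nD_n$ is the set of visited sites.

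Let $\F_n$ be the information revealed in the first $n$ steps. Given $\F_{n-1}$, the site $\xi_n$ is known, the $n$-th path is a simple random walk from $\xi_n$, and the variables $\eta(x)$, $x\notin D_{n-1}$, have their original joint law and are independent of this path. We define
\[
N(A):=\eta(A\cap D),\qquad u(x):=\sum_nG(\xi_n,x),\qquad \T:=\{u(0)<\infty\}.
\]
The function $u$ is finite everywhere on $\T$ and infinite everywhere on $\T^c$. Its radial counterpart is
\begin{equation}\label{phi}
\varphi(r):=\sum_n\max\{r,|\xi_n|\}^{2-d}=(d-2)\int_r^\infty N(s)s^{1-d}\,ds,\qquad r\ge1 .
\end{equation}
The function $\varphi$ is nonincreasing, and on $\T$ it is finite and tends to $0$. The function $T(r):=r^{d-2}\varphi(r)$ is nondecreasing, and $T(r)\ge N(r)$. By \eqref{green},
\begin{equation}\label{uphi}
u(x)\ge c\,\varphi(r)\qquad\text{for }|x|\le2r .
\end{equation}

\begin{prop}\label{dichotomy}
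A.s.\ on $\T$ every site is visited finitely often, and a.s.\ on $\T^c$ every site is visited infinitely often.
\end{prop}
\begin{proof}
Given $\F_{n-1}$, the $n$-th path visits $x$ with probability $\gamma G(\xi_n,x)$. By L\'evy's conditional Borel--Cantelli lemma, a.s.\ infinitely many paths visit $x$ iff $u(x)=\infty$. Each single path visits $x$ finitely often.
\end{proof}

The next two lemmas are a form of the standard comparison of the frog model with a branching random walk. For $z\in\Z^d$ let $V_z(x):=V(x)\I_{\{|x|>|z|\}}$, regarded as a multiplication operator, and let
\[
\Gamma_z:=\sum_{n\ge0}(GV_z)^nG\,\I_{\{z\}} .
\]

\begin{lem}\label{firstmoment}
For each $z$ there is $C_z<\infty$ such that $\E[u(x)]\le C_z\Gamma_z(x)$ for all $x$.
\end{lem}
\begin{proof}
A frog that is ever awake is the end of a chain of frogs which begins with the first frog and in which each path visits the site of the next frog. In a shortest chain the sites are distinct. Keep the part that begins with the last frog whose site is in $B:=\{|x|\le|z|\}$. Its sites are $x_0\in B$ and $x_1,\dots,x_n\notin B$ for some $n\ge0$. The expected number of chains with these distinct sites is $\E[\eta(x_0)]\prod_{i=1}^nG(x_{i-1},x_i)V(x_i)$. Multiply by $G(x_n,x)$, sum over $n$ and the sites, and use that $G(x_0,\cdot)/G(z,\cdot)$ is bounded for each $x_0\in B$.
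\end{proof}

\begin{lem}\label{super}
Suppose that $h(x)\to0$ as $|x|\to\infty$, and that $V>0$, $h>0$ and $Lh\ge Vh$ outside a finite set. Then $\E[u(x)]\le Ch(x)$ for all large $|x|$. In particular the model is transient.
\end{lem}
\begin{proof}
Let the three inequalities hold for $|x|\ge R$, and let $h_0$ be the minimum of $h$ on $\{R\le|x|\le R+1\}$. Put $\tilde h:=h_0$ on $\{|x|<R\}$ and $\tilde h:=\min\{h,h_0\}$ elsewhere. At a point with $\tilde h=h_0$ we have $L\tilde h\ge0$. A point with $\tilde h<h_0$ satisfies $|x|>R+1$, and there $L\tilde h\ge Lh\ge V\tilde h$. Choose $z$ such that $\tilde h<h_0$ on $\{|x|\ge|z|\}$. Then $L\tilde h\ge V_z\tilde h+V(z)h(z)\I_{\{z\}}$ on $\Z^d$. Since $\sum_{n<m}\Pi^nL\tilde h\le\tilde h$ for every $m$, we obtain
\[
\tilde h\ge GV_z\tilde h+V(z)h(z)\,G\I_{\{z\}} .
\]
Iteration gives $\tilde h\ge V(z)h(z)\Gamma_z$. Now apply Lemma~\ref{firstmoment} and Proposition~\ref{dichotomy}.
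\end{proof}

Finally, we need a standard bound for lower deviations.

\begin{lem}\label{mart}
Let $X_n\ge0$ be integrable and adapted to a filtration $(\mathcal G_n)$, let $m_n:=\E[X_n\mid\mathcal G_{n-1}]$, and suppose that $\E[X_n^2\mid\mathcal G_{n-1}]\le Km_n$ for all $n$. Then for $\lambda\in(0,1)$ and $s>0$, with probability at least $1-e^{-s}$,
\[
\sum_nX_n\ge(1-\lambda)\sum_nm_n-Ks/\lambda .
\]
\end{lem}
\begin{proof}
Let $t:=\lambda/K$. Since $e^{-a}\le1-a+a^2$ for $a\ge0$, we have $\E[e^{-tX_n}\mid\mathcal G_{n-1}]\le e^{-t(1-\lambda)m_n}$. So $\exp\big(t\sum_{i\le n}((1-\lambda)m_i-X_i)\big)$ is a positive supermartingale started at $1$. The probability that it ever exceeds $e^s$ is at most $e^{-s}$.
\end{proof}

\section{Proofs of the main results}

Auxiliary statements are proved where they are first needed. Their proofs end with $\square$, and those of the theorems end with $\blacksquare$.

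\subsection*{Proof of Theorem~\ref{thm1}}

\textbf{Proof of part (a).}
The main step is the following proposition, which we prove under \eqref{twosided} alone. It says that on $\T$ a large region yields almost as many woken frogs as one would expect if every path found the region untouched. Write $U_R:=\{x\in\Z^d:R\le|x|\le2R\}$.

\begin{prop}\label{main}
Assume \eqref{twosided}. There is $\delta\in(0,\frac12)$ with the following property. Let $A_1,A_2,\dots$ be disjoint deterministic sets with $A_j\subset U_{R_j}$ and $|A_j|\ge R_j^{d-\delta}$ for some $R_j\ge1$. Then a.s.\ on $\T$, for all but finitely many~$j$,
\begin{equation}\label{maineq}
N(A_j)\ge\big(1-R_j^{-\delta}\big)\sum_{x\in A_j}V(x)u(x).
\end{equation}
\end{prop}

Its proof needs three lemmas. The first gives two lower bounds for $N(A)$, one useful when few sites of $A$ are visited and the other when many are.

\begin{lem}\label{two}
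Assume \eqref{twosided}. For all large $R$, all deterministic $A\subset U_R$, $\lambda\in(0,1)$ and $s>0$, the following inequalities both hold with probability at least $1-2e^{-s}$:
\begin{align}
N(A)&\ge(1-\lambda)\sum_{x\in A\setminus D}V(x)u(x)-Cs/\lambda,\label{I}\\
N(A)&\ge\tfrac12\,p(A\cap D)-Cs.\label{II}
\end{align}
\end{lem}
\begin{proof}[Proof of Lemma~\ref{two}]
Let $X_n:=\eta(A\cap(D_n\setminus D_{n-1}))$, so that $\sum_nX_n=N(A)$. Then
\[
m_n:=\E[X_n\mid\F_{n-1}]=\sum_{x\in A\setminus D_{n-1}}G(\xi_n,x)V(x),\qquad\text{so}\qquad \sum_nm_n\ge\sum_{x\in A\setminus D}V(x)u(x).
\]
The probability that the $n$-th path visits $x$ and later $x'\ne x$ is at most $\gamma^2G(\xi_n,x)G(x,x')$. With \eqref{moment}, \eqref{twosided} and \eqref{rearr} this gives
\[
\E[X_n^2\mid\F_{n-1}]\le m_n\Big(M+2\max_{x\in A}\sum_{x'\in A}G(x,x')V(x')\Big)\le Cm_n .
\]
Thus Lemma~\ref{mart} yields \eqref{I}.

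For \eqref{II}, condition on all paths and on $\eta$ outside $A$. List the sites of $A\cap D$ in the order in which the exploration finds them, breaking ties lexicographically. Whether there is a next site, and which one it is, is determined by the values of $\eta$ at the sites listed so far. Given these values, $\eta$ at the next site has its original law. Apply Lemma~\ref{mart} to this sequence of values with $K=M$ and $\lambda=1/2$.
\end{proof}

Let $S_k:=\{x\in\Z^d:2^k\le|x|<2^{k+1}\}$ and $n_k:=N(S_k)$ for $k\ge0$. The second lemma supplies enough frogs to absorb the additive errors in Lemma~\ref{two}.

\begin{lem}\label{seed}
Under \eqref{twosided} we have $\liminf_{k\to\infty}N(2^k)/k>0$ a.s.
\end{lem}
\begin{proof}[Proof of Lemma~\ref{seed}]
We use only the first path. Let $\tau_k$ be the first time at which its norm is at least $\frac32\cdot2^k$. By Doob's inequality, during the next $4^{k-3}$ steps it moves less than $2^{k-2}$ with probability at least $3/4$, and for large $k$ it then stays in $S_k$. The range of $m$ steps, divided by $m$, tends to $\gamma$ in probability~\cite{DE}. Let $E_k$ be the event that the path visits at least $\frac\gamma2 4^{k-3}$ sites of $S_k$ between $\tau_k$ and $\tau_{k+1}$. For large $k$, it follows that $E_k$ has probability at least $1/2$ given the path up to $\tau_k$. So a.s.\ the set of $k$ for which $E_k$ occurs has lower density at least $1/2$.

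By \eqref{moment} and the Cauchy--Schwarz inequality, $\p(\eta(x)\ge1)\ge p(x)/M\ge c4^{-k}$ for $x\in S_k$ and large $k$. Given the path, the events that it finds a frog in $S_k$ are independent for different $k$, and have probability at least $c$ when $k$ is large and $E_k$ occurs. The strong law of large numbers gives the claim.
\end{proof}

The third lemma improves the mere finiteness of $u$ to polynomial bounds.

\begin{lem}\label{apriori}
Under \eqref{twosided} there is a constant $\kappa\in(0,1)$ such that a.s.\ on $\T$, for all large $R$,
\[
T(R)\ge R^{\kappa}\qquad\text{and}\qquad|D\cap U_R|\le CR^{d-\kappa}.
\]
\end{lem}
\begin{proof}[Proof of Lemma~\ref{apriori}]
Apply Lemma~\ref{two} with $A=S_k$, $\lambda=1/2$ and $s=2\log k$. By the Borel--Cantelli lemma, a.s.\ both inequalities hold for all large $k$. If at least half of the sites of $S_k$ belong to $D$ we use \eqref{II}, and otherwise we use \eqref{I} and \eqref{uphi}. In either case
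\[
n_k\ge c\,2^{k(d-2)}\min\{1,\varphi(2^k)\}-C\log k .
\]
On $\T$ we have $\varphi(2^k)\to0$. Also $T(2^k)/\log k\to\infty$ by Lemma~\ref{seed}. So a.s.\ on $\T$, for all large $k$,
\begin{equation}\label{boot}
n_k\ge c\,T(2^k)=c\,2^{k(d-2)}\varphi(2^k).
\end{equation}
We use this inequality twice. Since $T(2^k)\ge1+n_0+\dots+n_{k-1}$, the latter sum eventually grows by a factor of at least $1+c$ at each step. Further, keeping only the frogs of $S_k$ in \eqref{phi},
\[
\varphi(2^k)-\varphi(2^{k+2})\ge n_k\big(2^{(k+1)(2-d)}-2^{(k+2)(2-d)}\big)\ge c\,\varphi(2^k).
\]
As $T$ and $\varphi$ are monotone, there is a deterministic $\kappa\in(0,1)$ such that $T(R)\ge R^\kappa$ and $\varphi(R)\le R^{-\kappa}$ for all large $R$. Finally, \eqref{II} and $n_k\le2^{d-2}T(2^k)$ give, for large $k$,
\[
|D\cap S_k|\le C4^kp(D\cap S_k)\le C4^k(n_k+\log k)\le C2^{kd}\varphi(2^k)\le C2^{k(d-\kappa)} .
\]
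Each $U_R$ is covered by two consecutive sets $S_k$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
Put $\delta:=\kappa/(2d)$. Apply \eqref{I} to $A_j$ with $\lambda=R_j^{-2\delta}$ and $s=R_j^{\delta}$. The sets are disjoint and nonempty, so $R_j\to\infty$ and
\[
\sum_j\exp(-R_j^\delta)\le\sum_{x\in\Z^d}\exp\big(-(|x|/2)^\delta\big)<\infty .
\]
Hence a.s.\ for all large $j$, writing $A=A_j$ and $R=R_j$,
\begin{equation}\label{step}
N(A)\ge(1-R^{-2\delta})\sum_{x\in A\setminus D}V(x)u(x)-CR^{3\delta}.
\end{equation}
We now work on $\T$ and bound the contribution of the visited sites. For large $R$ and every $y\in\Z^d$, Lemma~\ref{apriori} implies
\[
\sum_{x\in D\cap U_R}G(y,x)\le CR^{d-4\delta}\max\{R,|y|\}^{2-d}.
\]
Indeed, for $|y|\le4R$ the sum is at most $CR^{2-2\kappa/d}=CR^{2-4\delta}$ by \eqref{rearr}. For $|y|>4R$ it is at most $CR^{d-\kappa}|y|^{2-d}$, and $\kappa\ge6\delta$. Taking $y=\xi_n$ and summing over $n$, we get
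\[
\sum_{x\in A\cap D}V(x)u(x)\le CR^{-4\delta}T(R).
\]
Moreover $R^{3\delta}\le R^{-3\delta}T(R)$ by Lemma~\ref{apriori}. On the other hand, \eqref{twosided}, \eqref{uphi} and $|A|\ge R^{d-\delta}$ give
\[
\sum_{x\in A}V(x)u(x)\ge cR^{-\delta}T(R).
\]
Inserting these three bounds into \eqref{step} yields $N(A)\ge(1-CR^{-2\delta})\sum_{x\in A}V(x)u(x)$, which implies \eqref{maineq} for large~$j$.
\end{proof}

For radial densities, Proposition~\ref{main} turns into a differential inequality. Such inequalities are understood to hold almost everywhere, for functions with a locally Lipschitz first derivative.

\begin{prop}\label{ode}
Assume \eqref{radial} with a bounded Lipschitz function $q$ such that $\inf q>-\nu^2$. There is $\eps_0>0$ such that a.s.\ on $\T$ there is a function $y>0$ on some half-line $[t_0,\infty)$ with
\begin{equation}\label{odeq}
y''+\big(q(t)-e^{-\eps_0t}\big)y\le0\qquad\text{and}\qquad\lim_{t\to\infty}\frac{y(t)}{e^{\nu t}\varphi(e^t)}=1 .
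\end{equation}
\end{prop}
\begin{proof}[Proof of Proposition~\ref{ode}]
Condition \eqref{twosided} holds. Let $\sigma:=\delta/2$, let $r_1$ be large, and put $r_{j+1}:=r_j+r_j^{1-\sigma}$. The shells $A_j:=\{x\in\Z^d:r_j<|x|\le r_{j+1}\}$ satisfy the assumptions of Proposition~\ref{main} with $R_j=r_j$.

We first estimate the Green function summed over a shell. By \eqref{green}, $G(x,z)$ differs from the integral of $g(\cdot-z)$ over the unit cube centred at $x$ by at most $C(1+|x-z|)^{1-d}$. Summed over $|x|\le2r_j$, these errors are at most $Cr_j^{d-1}\max\{r_j,|z|\}^{2-d}$. The cubes centred in $A_j$ cover $\{r_j+\sqrt d\le|\xi|\le r_{j+1}-\sqrt d\}$. By Newton's theorem, the integral of $g(\cdot-z)$ over the sphere $\{|\xi|=s\}$ equals $\frac{2d}{d-2}s^{d-1}\max\{s,|z|\}^{2-d}$, which increases with $s$. So, uniformly in $z\in\Z^d$,
\[
\sum_{x\in A_j}G(x,z)\ge\frac{2d}{d-2}\,r_j^{d-1}\max\{r_j,|z|\}^{2-d}\,(r_{j+1}-r_j-C).
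\]
Take $z=\xi_n$ and sum over $n$. By \eqref{maineq}, \eqref{radial} and the Lipschitz property of $q$, there is $\eps_1\in(0,\sigma]$ such that a.s.\ on $\T$, for large $j$,
\begin{equation}\label{incr}
(d-2)\,\frac{N(r_{j+1})-N(r_j)}{r_{j+1}-r_j}\ge\big(\nu^2+q(\log r_j)-Cr_j^{-\eps_1}\big)\,r_j^{d-3}\varphi(r_j).
\end{equation}
Let $\tilde N$ be the linear interpolation of $N$ between the points $r_j$, and let $\tilde\varphi(r):=(d-2)\int_r^\infty\tilde N(s)s^{1-d}\,ds$. For large $r$, $s\ge r$ and $\ell:=1+2r^{-\sigma}$ we have $N(s/\ell)\le\tilde N(s)\le N(\ell s)$. By \eqref{phi} and the monotonicity of $\varphi$ it follows that
\[
\ell^{2-d}\varphi(r)\le\tilde\varphi(r)\le\ell^{d-2}\varphi(r).
\]
With $\eps_0:=\eps_1/2$, inequality \eqref{incr} now gives, for almost all large $r$,
\[
-\big(r^{d-1}\tilde\varphi'(r)\big)'=(d-2)\tilde N'(r)\ge\big(\nu^2+q(\log r)-r^{-\eps_0}\big)\,r^{d-3}\tilde\varphi(r).
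\]
By \eqref{laplace}, the function $y(t):=e^{\nu t}\tilde\varphi(e^t)$ satisfies \eqref{odeq}.
\end{proof}

We can now prove part (a). Here \eqref{radial} holds with the constant $q=\nu^2(\alpha/\alpha_c-1)>0$. If $\p(\T)>0$, there is a function $y$ as in Proposition~\ref{ode}. Its logarithmic derivative $m:=y'/y$ satisfies $m'\le-m^2-q/2$ for large $t$. This forces $m$ to reach $-\infty$ in finite time, which is impossible. So $\p(\T)=0$, and by Proposition~\ref{dichotomy} a.s.\ every site is visited infinitely often. \hfill$\blacksquare$

\medskip\noindent
\textbf{Proof of part (b).}
Let $b:=\nu\sqrt{1-\alpha/\alpha_c}\in[0,\nu)$, so that $2d\gamma\alpha=\nu^2-b^2$ and $\theta=\nu-b$. Fix $0<\eps'<\min\{\eps,1\}$ and let $h(x):=r^{-\nu-b}(1-r^{-\eps'})$ for $r=|x|>0$. By \eqref{taylor} and \eqref{laplace},
\[
2d\,(Lh-Vh)(x)=r^{-\nu-b-2}\Big(\big((b+\eps')^2-b^2\big)r^{-\eps'}+O(r^{-\eps}+r^{-1})\Big).
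\]
This is positive for large $r$, also when $b=0$. By Lemma~\ref{super} the model is transient, $\p(\T)=1$, and $\E[u(x)]\le C|x|^{-\nu-b}$ for large $|x|$. By \eqref{uphi} and Fatou's lemma,
\begin{equation}\label{fatou}
\liminf_{r\to\infty}r^{\nu+b}\varphi(r)<\infty\qquad\text{a.s.}
\end{equation}

Now take $y$ from Proposition~\ref{ode} with $q=-b^2$. Let $m:=y'/y$ and $v:=m+b+\eps_0^{-1}e^{-\eps_0t}$. Then \eqref{odeq} reads $v'\le b^2-m^2$. Where $v<0$ we have $m<v-b$, hence $m^2\ge b^2+v^2$ and $v'\le-v^2$. So if $v$ were negative at some point, it would reach $-\infty$ in finite time. Therefore $v\ge0$ on $[t_0,\infty)$, which means that
\[
t\mapsto\log y(t)+bt-\eps_0^{-2}e^{-\eps_0t}
\]
is nondecreasing. Consequently $r^{\nu+b}\varphi(r)$ converges a.s.\ to a limit $Z\in(0,\infty]$, and $Z<\infty$ by \eqref{fatou}.

It remains to pass from $\varphi$ to $N$. For $\ell>1$, \eqref{phi} gives
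\[
N(r)\le r^{d-2}\,\frac{\varphi(r)-\varphi(\ell r)}{1-\ell^{2-d}}\le N(\ell r).
\]
Since $d-2-\nu-b=\theta$, the middle term divided by $r^\theta$ tends to $Z(1-\ell^{-\nu-b})/(1-\ell^{2-d})$. Letting $\ell\downarrow1$, we conclude that $N(r)/r^\theta\to Z(\nu+b)/(d-2)$ a.s. \hfill$\blacksquare$

\subsection*{Proof of Theorem~\ref{thm2}}

\textbf{Proof of part (a).}
Let \eqref{hardy} hold with $W=V$. If $V$ vanishes on $\{|x|>R\}$, there are finitely many frogs and nothing is left to prove. Otherwise fix $z$ with $|z|>R$ and $V(z)>0$. For a finite set $\Lambda\ni z$ let $G_\Lambda$ be the Green function of the walk killed on leaving $\Lambda$, and let
\[
f:=\sum_{n=0}^m(G_\Lambda V_z)^nG_\Lambda\I_{\{z\}} .
\]
This function is nonnegative, vanishes outside $\Lambda$, and satisfies $Lf\le\I_{\{z\}}+V_zf$ on $\Lambda$. By \eqref{hardy},
\[
V(z)f(z)^2+\langle f,V_zf\rangle\le\En(f)=\langle f,Lf\rangle\le f(z)+\langle f,V_zf\rangle ,
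\]
so $f(z)\le1/V(z)$. Letting $\Lambda\uparrow\Z^d$ and $m\to\infty$ gives $\Gamma_z(z)<\infty$. Transience follows from Lemma~\ref{firstmoment} and Proposition~\ref{dichotomy}. \hfill$\blacksquare$

\medskip\noindent
\textbf{Proof of part (b).}
We assume $\p(\T)>0$ and derive a Hardy inequality. Besides Proposition~\ref{main} we use two classical tools, the Schur test and the Birman--Schwinger duality between $L$ and $G$. The first says that for a symmetric kernel $K\ge0$, a function $w>0$ and a finitely supported $\psi$,
\begin{equation}\label{schur}
\langle\psi,K\psi\rangle\le\sum_x\frac{(Kw)(x)}{w(x)}\,\psi(x)^2 .
\end{equation}
This follows from $2\psi(x)\psi(y)\le\psi(x)^2w(y)/w(x)+\psi(y)^2w(x)/w(y)$.

Let $\sigma:=\delta/(2d)$. Divide the lattice points of $[-2^{k+1},2^{k+1})^d\setminus[-2^k,2^k)^d$ into cubes of side $2^{\lceil(1-\sigma)k\rceil}$. For large $k$ these cubes $Q$ satisfy the assumptions of Proposition~\ref{main} with $R_Q:=\min_{x\in Q}|x|$. So we can fix one realization in $\T$ and a number $k_0$ such that $V>0$ on, and \eqref{maineq} holds for, every cube with $k\ge k_0$. Let $\Omega$ be the union of these cubes and $Q(x)$ the cube containing $x\in\Omega$. The complement of $\Omega$ is finite. Since $u>0$, \eqref{maineq} shows that $N(Q)>0$ for each cube $Q\subset\Omega$. For $x,y\in\Omega$ put
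\[
G_*(x,y):=\min_{x'\in Q(x),\,y'\in Q(y)}G(x',y'),\qquad w(x):=V(x)\,\frac{N(Q(x))}{V(Q(x))}>0 .
\]
We have $w(Q)=N(Q)$ for each cube. So $u\ge G_*w$ on $\Omega$, and $G_*w$ is constant on cubes. Hence \eqref{maineq} gives $w(x)\ge(1-R_{Q(x)}^{-\delta})V(x)(G_*w)(x)$. By \eqref{schur}, for $\psi$ with finite support in $\Omega$,
\begin{equation}\label{gstar}
\langle\psi,G_*\psi\rangle\le\sum_x\big(1+C|x|^{-\delta}\big)\frac{\psi(x)^2}{V(x)} .
\end{equation}

Next we bound the kernel $H:=G-G_*\ge0$ on $\Omega\times\Omega$. Let $\ell:=\max\{|x|,|y|\}^{1-\sigma}$. The cubes $Q(x)$ and $Q(y)$ have diameter at most $C_0\ell$, and we claim that
\[
H(x,y)\le C\ell\,(1+|x-y|)^{1-d}.
\]
For $|x-y|\ge4C_0\ell$ this follows from \eqref{green} and the mean value theorem, and otherwise from $H\le G$. Summing separately over $|y|\le|x|/2$, $|x|/2<|y|\le2|x|$ and $|y|>2|x|$, we find
\[
\sum_{y\in\Omega}\frac{H(x,y)}{|y|^{2}}\le C|x|^{2-d-\sigma}\,|x|^{d-2}+C|x|^{-1-\sigma}\,|x|+C\sum_{|y|>2|x|}|y|^{-d-\sigma}\le C|x|^{-\sigma}.
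\]
So \eqref{schur} with the function $|x|^{-2}$ gives $\langle\psi,H\psi\rangle\le C\sum_x|x|^{2-\sigma}\psi(x)^2$. Put $W(x):=(1-|x|^{-\sigma/2})V(x)$. Combining the last bound with \eqref{gstar} and \eqref{twosided}, we find $R$ such that
\begin{equation}\label{bs}
\langle\psi,G\psi\rangle\le\sum_x\big(1+C|x|^{-\sigma}\big)\frac{\psi(x)^2}{V(x)}\le\sum_x\frac{\psi(x)^2}{W(x)}
\end{equation}
for all $\psi$ with finite support in $\{|x|>R\}$.

Finally let $f$ be finitely supported, $\psi:=Wf\I_{\{|x|>R\}}$ and $J:=\sum_{|x|>R}W(x)f(x)^2$. The operators $G$ and $L$ have reciprocal nonnegative Fourier multipliers. So the Cauchy--Schwarz inequality and \eqref{bs} give
\[
J^2=\langle\psi,f\rangle^2\le\langle\psi,G\psi\rangle\,\langle f,Lf\rangle\le J\,\En(f).
\]
Thus $W$ is a Hardy weight at infinity, contrary to the hypothesis. Hence $\p(\T)=0$ and the model is recurrent. \hfill$\blacksquare$

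\subsection*{Proof of Theorem~\ref{thm3}}

Both parts rest on the fact that exponentially small changes of $q\ge0$ do not affect oscillation.

\begin{lem}\label{perturb}
Let $q\ge0$ and $a>0$. Suppose that $y>0$ and $y''+(q-e^{-at})y\le0$ for large $t$. Then $\tilde y(t):=y(t)\exp(-4a^{-2}e^{-at})$ satisfies $\tilde y''+(q+e^{-at})\tilde y\le0$ for large $t$.
\end{lem}
\begin{proof}[Proof of Lemma~\ref{perturb}]
The function $m:=y'/y$ satisfies $m'\le e^{-at}-m^2$, so $\limsup_{t\to\infty}m(t)\le0$. Since $\tilde y'/\tilde y=m+4a^{-1}e^{-at}$, we have for large $t$
\[
\frac{\tilde y''}{\tilde y}=\frac{y''}{y}-e^{-at}\big(4-8a^{-1}m-16a^{-2}e^{-at}\big)\le\frac{y''}{y}-2e^{-at}\le-q-e^{-at}.\qedhere
\]
\end{proof}

\noindent
\textbf{Proof of part (a).}
Suppose that $\p(\T)>0$. By Proposition~\ref{ode} and Lemma~\ref{perturb}, there is $\tilde y>0$ with $\tilde y''+q\tilde y\le0$ on a half-line. We apply Sturm's comparison argument. Since the equation is oscillatory, it has a solution $f$ with zeros $t_1<t_2$ in this half-line and $f>0$ between them. On $[t_1,t_2]$ the function $f'\tilde y-f\tilde y'$ has derivative $-f(\tilde y''+q\tilde y)\ge0$. But it is positive at $t_1$ and negative at $t_2$, a contradiction. So $\p(\T)=0$. \hfill$\blacksquare$

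\medskip\noindent
\textbf{Proof of part (b).}
Now $y''+qy=0$ has a solution that is positive on a half-line. There it is concave, hence nondecreasing, with $y(t)=O(t)$ and $y'=O(y)$. Since $q$ is bounded and Lipschitz, $y''$ and (almost everywhere) $y'''$ are also $O(y)$. Take $\tilde y$ from Lemma~\ref{perturb} with $0<a<\min\{\eps,1\}$. Its first three derivatives are $O(\tilde y)$.

Let $h(x):=r^{-\nu}\tilde y(\log r)$ for large $r=|x|$. Then $h\to0$, and the second derivatives of $h$ are Lipschitz in the unit ball around $x$ with constant $O(r^{-3}h(x))$. By \eqref{radial}, \eqref{taylor} and \eqref{laplace},
\[
2d\,(Lh-Vh)(x)\ge r^{-2}h(x)\big(r^{-a}-Cr^{-\eps}-Cr^{-1}\big)>0
\]
for large $r$. Lemma~\ref{super} shows that the model is transient. \hfill$\blacksquare$

\section{Final remarks}\label{s_final}

We close with densities that depend on the direction. Let $a$ be a smooth, strictly positive function on the unit sphere, let $\Delta_S$ be the spherical Laplacian, and let $\lambda(a)$ be the largest eigenvalue of $\Delta_S+2d\gamma a$.

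\begin{thm}\label{thm4}
Suppose that $|x|^2p(x)=a(x/|x|)+O(|x|^{-\eps})$ for some $\eps>0$.
\begin{enumerate}
\item If $\lambda(a)>(d-2)^2/4$, then the model is recurrent.
\item If $\lambda(a)\le(d-2)^2/4$, then the model is transient.
\end{enumerate}
\end{thm}

\noindent\textbf{Proof.}
Let $\Phi$ be a smooth, strictly positive eigenfunction for $\lambda=\lambda(a)$. For $f(x)=r^{-\nu}y(\log r)\Phi(x/r)$ we have, as in \eqref{laplace},
\[
-\Delta f-2d\gamma\,a\,r^{-2}f=r^{-\nu-2}\,\Phi\cdot\big((\nu^2-\lambda)y-y''\big).
\]
If $\lambda\le\nu^2$, take $y(t)=\sqrt t$. The right-hand side is then at least $f/(4r^2\log^2r)$, which dominates the errors coming from \eqref{taylor} and from $p$. So Lemma~\ref{super} applies.

If $\lambda>\nu^2$, take a smooth, compactly supported $y$ with $\int(y')^2<(\lambda-\nu^2)\int y^2$. Multiplying the identity by $f$ and integrating gives $\frac1{2d}\int|\nabla f|^2<\gamma\int a\,r^{-2}f^2$. Let $f_R:=f(\cdot/R)$ and $\eps'>0$. As $R\to\infty$, the two sides of this inequality are the limits of
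\[
R^{2-d}\En(f_R)\qquad\text{and}\qquad R^{2-d}\sum_x(1-|x|^{-\eps'})V(x)f_R(x)^2 .
\]
The support of $f_R$ eventually avoids any given ball. So the hypothesis of Theorem~\ref{thm2}(b) is satisfied. \hfill$\blacksquare$

\medskip
If $a$ is not constant, then constant functions are not eigenfunctions, and $\lambda(a)$ is strictly larger than the spherical average of $2d\gamma a$. Hence every nonconstant profile $a$ with average $\alpha_c$ gives a recurrent model, while the constant profile $\alpha_c$ gives a transient one.

Theorem~\ref{thm2} does not decide the case in which $\gamma p$ fails to be a Hardy weight at infinity but becomes one after multiplication by some $1-|x|^{-\eps}$. For the densities of Theorems~\ref{thm1}, \ref{thm3} and~\ref{thm4} the classification is complete. We do not claim an exact criterion for every density satisfying \eqref{twosided}.

\end{document}
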